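\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal bounds on the spin polarization and exchange-induced density jumps in a trapped mixture of two pseudospin-$\frac12$ Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gross-Pitaevskii ground state of a trapped mixture of two pseudospin-$\frac12$ Bose gases with interspecies spin exchange. Numerical work in one harmonic trap indicated that the exchange homogenizes the spin density. We determine rigorously how far this goes. Under two explicit conditions on the couplings, the local polarization of each species lies in an interval that does not depend on the traps, the masses or the atom numbers, and no smaller closed interval has this property. In particular, the spin density vanishes in every trap if and only if the couplings are spin-flip symmetric. When the spin populations are held equal, we prove an integral bound that tightens with the exchange strength. We also prove an opposite effect. At large atom numbers, the exchange can make the number and spin densities discontinuous. This happens for the Rb--Na parameters of the numerical work and, with suitable populations, for arbitrarily weak exchange.
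\end{abstract}
\maketitle

\section{Introduction}

Density profiles are among the most direct observables of multicomponent Bose-Einstein condensates, both in scalar mixtures~\cite{hoshenoy,pu} and in spinor gases~\cite{ho,ohmi}. When two species both carry a spin, collisions can exchange spin between them. Such mixtures have been studied for pseudospin $\frac12$~\cite{shiniu,geshi} and for spin 1~\cite{xu}, and coherent heteronuclear spin exchange has been observed in Rb--Na~\cite{li}.

We consider two species $\alpha=a,b$ with masses $M_\alpha$ and pseudospin $\sigma=\uparrow,\downarrow$, also written $\pm1$. The species other than $\alpha$ is called $\beta$. With $\kappa_\alpha=\hbar^2/2M_\alpha$ and component densities $\nu_{\alpha\sigma}=\psi_{\alpha\sigma}^2$, the Gross-Pitaevskii (GP) energy on $\mathbb R^3$ is~\cite{ws}
\begin{align}
E[\psi]&=\sum_{\alpha\sigma}\int\left(\kappa_\alpha|\nabla\psi_{\alpha\sigma}|^2+U_\alpha\psi_{\alpha\sigma}^2\right)+\int Q(\nu),\label{E}\\
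Q(\nu)&=\tfrac12\,\nu\cdot G\nu-2g_e\sqrt{\nu_{a\uparrow}\nu_{a\downarrow}\nu_{b\uparrow}\nu_{b\downarrow}}.\label{Q}
\end{align}
The symmetric $4\times4$ matrix $G$ consists of the couplings $g^{\alpha\alpha}_{\sigma\sigma'}>0$ and $g^{ab}_{\sigma\sigma'}>0$, and $g_e>0$ is the exchange strength. A trap $U_\alpha$ is any locally bounded, spin-independent potential tending to $+\infty$ at infinity.

We take $\psi_{\alpha\sigma}\ge0$. Nothing is lost, because replacing complex fields by their moduli, with the optimal constant phases, preserves the densities and does not raise the energy. Minimizers obey the GP-like equations
\begin{equation}
\left[-\kappa_\alpha\nabla^2+U_\alpha+(G\nu)_{\alpha\sigma}\right]\psi_{\alpha\sigma}-g_e\psi_{\beta\uparrow}\psi_{\beta\downarrow}\psi_{\alpha\bar\sigma}=\mu_{\alpha\sigma}\psi_{\alpha\sigma}.
\end{equation}
By elliptic regularity and the strong maximum principle, the total density of each species is continuous and positive.

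Two kinds of constraint will occur. With \emph{free populations}, only the atom numbers $N_a$ and $N_b$ are fixed. The minimizer is then the ground state over all magnetization sectors, and $\mu_{\alpha\uparrow}=\mu_{\alpha\downarrow}$. With \emph{prescribed populations}, all four numbers $N_{\alpha\sigma}$ are fixed.

Wang and Shi~\cite{ws} solved these equations numerically in a harmonic trap, with a separate normalization and chemical potential for each component. They found that the exchange lowers the chemical potentials and brings the two components of each species together. They concluded that the spin density is homogenized and tends to vanish for strong exchange.

Below we replace this trend by theorems and find where it ends. Our main result, Theorem 1, gives the exact range of the local polarization over all traps and atom numbers, for free populations. It shows that the exchange suppresses the polarization induced by the other species, but cannot remove the one preferred by the intraspecies couplings. Theorem 2 is a homogenization bound for equal populations. Theorem 3 shows that the exchange can also create jumps in the large-$N$ profiles.

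Several ideas come from earlier work. Lin and Chern~\cite{linchern} characterized spin-1 ground states by redistributing density among the components so as to lower the kinetic energy. Our redistribution is nonlinear, and is a variational form of the invariant rectangles used for reaction-diffusion systems~\cite{weinberger,ccs}. Ge and Shi~\cite{geshi} found the linear stability threshold of the uniform unpolarized mixture with spin-independent intraspecies couplings.

Phase coexistence has been predicted in Rabi-coupled gases~\cite{gucui} and in other spinor mixtures~\cite{sep,bubbles}, and an attraction of order $n^{3/2}$ is known to bind atom-molecule condensates~\cite{timmermans}. Theorem 3 rests on related mechanisms. Its new content is an explicit criterion and a proof for the trapped minimizers of (\ref{E}). We know of no earlier optimal pointwise bound for this model.

Section~\ref{method} sets up the method. Section~\ref{calc} proves the theorems and applies them to Rb--Na. Section~\ref{summary} is a summary.

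\section{Variational method}\label{method}

Define
$$n_\alpha=\nu_{\alpha\uparrow}+\nu_{\alpha\downarrow},\qquad s_\alpha=\nu_{\alpha\uparrow}-\nu_{\alpha\downarrow}=n_\alpha p_\alpha,\qquad q_\alpha=\sqrt{1-p_\alpha^2}.$$
The spin density is $s_\alpha/2$, and $p_\alpha\in[-1,1]$ is the local polarization. In these variables
\begin{align}
Q&=\tfrac12\Gamma_a(p_a)n_a^2+\tfrac12\Gamma_b(p_b)n_b^2+K(p_a,p_b)\,n_an_b,\label{Qnp}\\
\Gamma_\alpha(p)&=\gamma_\alpha+c_\alpha(p-p_\alpha^0)^2,\nonumber\\
K&=C(p_a,p_b)-\tfrac12g_eq_aq_b,\qquad C=C_0+d_ap_a+d_bp_b+Jp_ap_b.\nonumber
\end{align}
The coefficients are
\begin{gather*}
c_\alpha=\frac{g^{\alpha\alpha}_{\uparrow\uparrow}+g^{\alpha\alpha}_{\downarrow\downarrow}-2g^{\alpha\alpha}_{\uparrow\downarrow}}4,\qquad
p^0_\alpha=\frac{g^{\alpha\alpha}_{\downarrow\downarrow}-g^{\alpha\alpha}_{\uparrow\uparrow}}{4c_\alpha},\qquad
\gamma_\alpha=\frac{g^{\alpha\alpha}_{\uparrow\uparrow}g^{\alpha\alpha}_{\downarrow\downarrow}-(g^{\alpha\alpha}_{\uparrow\downarrow})^2}{4c_\alpha},\\
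(C_0,d_a,d_b,J)=\tfrac14\sum_{\sigma\sigma'}(1,\sigma,\sigma',\sigma\sigma')\,g^{ab}_{\sigma\sigma'}.
\end{gather*}
Unless stated otherwise, we assume
\begin{equation}
\text{(A)}\quad g^{\alpha\alpha}_{\uparrow\downarrow}<\min\{g^{\alpha\alpha}_{\uparrow\uparrow},g^{\alpha\alpha}_{\downarrow\downarrow}\}\ \ (\alpha=a,b),\qquad
\text{(B)}\quad g_e>2\left(|J|-\sqrt{c_ac_b}\right).
\end{equation}
Condition (A) gives $c_\alpha,\gamma_\alpha>0$ and $|p^0_\alpha|<1$. It says that each species alone prefers a partial polarization $p^0_\alpha$. Condition (B) says that
$$\theta=\min\left\{1,\;1-\frac{|J|-g_e/2}{\sqrt{c_ac_b}}\right\}$$
is positive. The parameters of Ref.~\cite{ws} satisfy both conditions for every $g_e>0$.

The exchange cannot be arbitrarily strong. By (\ref{Qnp}), $Q\ge0$ holds exactly when $K\ge-\sqrt{\Gamma_a\Gamma_b}$ for all $p$, that is, when
\begin{equation}
g_e\le g_c=\inf_{|p_a|,|p_b|<1}\frac{2\left(C+\sqrt{\Gamma_a\Gamma_b}\right)}{q_aq_b}.\label{gc}
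\end{equation}
In that case minimizers exist by the direct method, since the traps give compactness in $L^2\cap L^4$. For $g_e>g_c$, concentrate a small fixed number of atoms, with a composition having $Q<0$, on a length $\ell\to0$. This costs $O(\ell^{-2})$ and gains an energy of order $\ell^{-3}$, so $E$ is unbounded below. For $g_e<g_c$, $Q$ is a convex combination of its values at $g_e=0$ and $g_e=g_c$, so $Q\ge c|\nu|^2$ with $c>0$.

We now construct the intervals. If species $\beta$ has polarization $y\in(-1,1)$, then $K$ is strictly convex in $p_\alpha$. Its minimum is at $p_\alpha=\Phi_\alpha(y)$, where
\begin{equation}
\frac{\Phi_\alpha(y)}{\sqrt{1-\Phi_\alpha(y)^2}}=-\frac{2(d_\alpha+Jy)}{g_e\sqrt{1-y^2}}.\label{Phi}
\end{equation}
With conv denoting the convex hull, set
\begin{equation}
I^0_\alpha=\{p^0_\alpha\},\qquad I^{k+1}_\alpha=\mathrm{conv}\left(\{p^0_\alpha\}\cup\Phi_\alpha(I^k_\beta)\right),\qquad I_\alpha=\overline{\textstyle\bigcup_kI^k_\alpha}.\label{I}
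\end{equation}
By induction, the $I^k_\alpha$ are increasing compact subintervals of $(-1,1)$. By continuity, $\Phi_\alpha$ maps $I_\beta\cap(-1,1)$ into $I_\alpha$.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix $n_a,n_b\ge0$. The Hessian of $Q$ in $p\in(-1,1)^2$ is at least $\theta\,\mathrm{diag}(c_an_a^2,c_bn_b^2)$. If $\bar p_\alpha$ is the point of $I_\alpha$ nearest to $p_\alpha$, then for all $p\in[-1,1]^2$}
\begin{equation}
Q(n,p)\ge Q(n,\bar p)+\frac\theta2\sum_\alpha c_\alpha n_\alpha^2(p_\alpha-\bar p_\alpha)^2.\label{proj}
\end{equation}

\noindent\emph{Proof.} The Hessian form of $-q_aq_b$ on a vector $v$ is
$$\frac{q_b}{q_a^3}v_a^2+\frac{q_a}{q_b^3}v_b^2-\frac{2p_ap_b}{q_aq_b}v_av_b\ \ge\ \frac{2(1-|p_ap_b|)}{q_aq_b}|v_av_b|\ \ge\ 2|v_av_b|,$$
because $|p_ap_b|+q_aq_b\le1$. The Hessian form of $Q$ is therefore at least
$$\sum_\alpha c_\alpha n_\alpha^2v_\alpha^2+(g_e-2|J|)n_an_b|v_av_b|.$$
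Since $2\sqrt{c_ac_b}\,n_an_b|v_av_b|\le\sum_\alpha c_\alpha n_\alpha^2v_\alpha^2$, the first claim follows.

Let $p\in(-1,1)^2$. Then $\bar p\in(-1,1)^2$, because $\bar p_\alpha$ lies between $p_\alpha$ and $p^0_\alpha$. If $p_\alpha>\bar p_\alpha$, then $\bar p_\alpha=\max I_\alpha$, which is at least $p^0_\alpha$ and at least $\Phi_\alpha(\bar p_\beta)$. Both terms in
$$\partial_\alpha Q(n,\bar p)=c_\alpha n_\alpha^2(\bar p_\alpha-p^0_\alpha)+n_an_b\,\partial_\alpha K(\bar p)$$
are then nonnegative. If $p_\alpha<\bar p_\alpha$, both are nonpositive. Hence $\nabla_pQ(n,\bar p)\cdot(p-\bar p)\ge0$, and Taylor's formula at $\bar p$ gives (\ref{proj}). It extends to the closed square by continuity. $\square$

\section{Calculations}\label{calc}

\subsection{The case with free populations}

\noindent\textbf{Theorem 1.} \emph{Let $0<g_e\le g_c$.}

\emph{(a) For any traps, masses and atom numbers, let $E_0$ be the ground state energy. Every $\psi$ with these atom numbers satisfies}
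\begin{equation}
E[\psi]\ge E_0+\frac\theta2\sum_\alpha c_\alpha\int n_\alpha^2\,\mathrm{dist}(p_\alpha,I_\alpha)^2.
\end{equation}
\emph{In particular, every ground state has $p_\alpha(\mathbf r)\in I_\alpha$ everywhere.}

\emph{(b) Fix the masses, a species $\alpha$, a value $y\in I_\alpha$ and $\delta>0$. There are smooth traps, harmonic at large distances, and atom numbers, for which a ground state has $|p_\alpha-y|<\delta$ on a set of positive measure.}

\medskip
Thus $I_\alpha$ is exactly the closure of the set of polarizations that species $\alpha$ takes in ground states.

\medskip\noindent\emph{Proof of (a).} Write $(\psi_{\alpha\uparrow},\psi_{\alpha\downarrow})=\sqrt{n_\alpha}(\cos\vartheta,\sin\vartheta)$ with $0\le\vartheta\le\pi/2$, so that $p_\alpha=\cos2\vartheta$. Replacing $p_\alpha$ by $\bar p_\alpha$ keeps the radius and restricts $\vartheta$ to an interval.

This map of the quadrant is 1-Lipschitz. Indeed, the squared distance of two points is $(r-r')^2+2rr'[1-\cos(\vartheta-\vartheta')]$, and $|\vartheta-\vartheta'|$ does not increase. So the kinetic energy does not increase. The atom numbers and trap energies are unchanged, and the new state has energy at least $E_0$. Integrating (\ref{proj}) proves the claim. $\square$

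\medskip\noindent\emph{Proof of (b).} The idea is to build a chain of weakly overlapping clouds of alternating species. Each cloud polarizes the next, much smaller one, with negligible back-action.

\emph{Step 1: target values.} For $r>0$, let $\Phi^r_\alpha(y)$ minimize $\frac12rc_\alpha(p_\alpha-p^0_\alpha)^2+K$ over $p_\alpha$ at $p_\beta=y$. As $r$ runs from $0$ to $\infty$, this point moves continuously from $\Phi_\alpha(y)$ to $p^0_\alpha$. Consider sequences
$$y_0=p^0_{\alpha_0},\qquad y_j=\Phi^{r_j}_{\alpha_j}(y_{j-1})\quad(1\le j\le k),$$
where the species $\alpha_j$ alternate and $\alpha_k=\alpha$. By (\ref{I}) and induction on $k$, the end points $y_k$ are dense in $I^k_\alpha$. It suffices to approximate one such $y_k$ with $k\ge1$.

\emph{Step 2: a finite model.} Place unit balls $B_0,\dots,B_k$ along a line, with their centres at an equal spacing slightly below 2. Only neighbouring balls meet. Let $\varphi_j\ge0$ be the normalized Dirichlet ground state of $B_j$, and put
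$$w=\int\varphi_j^4,\qquad \eta=\int\varphi_{j-1}^2\varphi_j^2.$$
The spacing lets us make $\eta>0$ arbitrarily small, while $w$ is fixed.

Put species $\alpha_j$ in the mode $\varphi_j$, with component weights $\nu_j=\frac12m_j(1+p_j,1-p_j)$. The interaction energy is
$$F(\nu)=\frac w2\sum_{j=0}^k\Gamma_{\alpha_j}(p_j)m_j^2+\eta\sum_{j=1}^kK(p_{j-1},p_j)\,m_{j-1}m_j,$$
with the arguments of $K$ ordered by species. Choose $m_0=1$ and $m_j=r_j\eta m_{j-1}/w$. Let $p^\eta$ minimize $F$ at these masses, and call the resulting weights $\nu^\eta$.

For $j\ge1$, the terms containing $p_j$, divided by $\eta m_{j-1}m_j$, are, up to a constant,
$$\tfrac12r_jc_{\alpha_j}(p_j-p^0_{\alpha_j})^2+K(p_{j-1},p_j)+O(\eta^2).$$
For $j=0$, division by $w$ gives $\frac12c_{\alpha_0}(p_0-p^0_{\alpha_0})^2+O(\eta^2)$. Each limiting problem has a unique minimizer. By induction on $j$, $p^\eta_j\to y_j\in(-1,1)$ as $\eta\to0$.

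For small $\eta$ the minimum is therefore interior. So the two derivatives $\partial F/\partial\nu_{j\sigma}$ at $\nu^\eta$ have a common value, which we call $-\lambda_j$. We claim that $\nu^\eta$ is the unique minimizer of
$$\tilde F(\nu')=F(\nu')+\sum_j\lambda_jm'_j$$
over all nonnegative weights $\nu'$, with no mass constraint.

The difference $\tilde F(\nu')-\tilde F(\nu^\eta)$ is the remainder of the first-order Taylor expansion of $F$ at $\nu^\eta$. Put $\delta_j=\nu'_j-\nu^\eta_j$. By (A), the intraspecies terms contribute at least $c\sum_j|\delta_j|^2$ with $c>0$. The interspecies density terms contribute $O(\eta)\sum_j|\delta_{j-1}||\delta_j|$.

For an exchange term, label its four weights at $\nu^\eta$ by $\nu_1,\dots,\nu_4$, with $1,2$ in one ball and $3,4$ in the next. Put $t_i=\sqrt{\nu_i'/\nu_i}$, $T=(t_1^2+t_2^2)/2$ and $T'=(t_3^2+t_4^2)/2$. Since $t_1t_2t_3t_4\le TT'$, the remainder of $-\sqrt{\nu_1\nu_2\nu_3\nu_4}$ is
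$$\sqrt{\nu_1\nu_2\nu_3\nu_4}\,(T+T'-1-t_1t_2t_3t_4)\ \ge\ -\sqrt{\nu_1\nu_2}\,(T-1)\cdot\sqrt{\nu_3\nu_4}\,(T'-1).$$
Here
$$2\sqrt{\nu_1\nu_2}\,(T-1)=(\nu_1'-\nu_1)\sqrt{\nu_2/\nu_1}+(\nu'_2-\nu_2)\sqrt{\nu_1/\nu_2},$$
and likewise for $T'$. The ratios stay bounded as $\eta\to0$, because $|y_j|<1$. The total remainder is thus at least $(c-O(\eta))\sum_j|\delta_j|^2$, which proves the claim. Fix a small $\eta$ for which also $p_k^\eta$ is close to $y_k$.

\emph{Step 3: traps.} The closed balls of one species are disjoint. Choose a smooth $W_\alpha\ge0$ that vanishes exactly on those of species $\alpha$ and equals $|\mathbf r|^2$ far away. Choose a smooth, compactly supported $\Lambda_\alpha$ equal to $\lambda_j$ on each of these balls $B_j$. Take
$$U_\alpha=LW_\alpha+\epsilon\Lambda_\alpha,\qquad N_\alpha=\epsilon\sum_{j:\,\alpha_j=\alpha}m_j,$$
and write a ground state as $\psi=\sqrt\epsilon\,u$. Comparison with the state of Step 2 gives
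\begin{equation}
\sum_{\alpha\sigma}\int\left(\kappa_\alpha|\nabla u_{\alpha\sigma}|^2+LW_\alpha u_{\alpha\sigma}^2\right)+\epsilon\int\Big(\sum_{\alpha\sigma}\Lambda_\alpha u_{\alpha\sigma}^2+Q(u^2)\Big)\le e_0+\epsilon\tilde F(\nu^\eta),\label{weak}
\end{equation}
where $e_0=\pi^2\sum_j\kappa_{\alpha_j}m_j$.

Let $L\to\infty$ at fixed $\epsilon$. Since $Q\ge0$, a subsequence of $u$ converges weakly in $H^1$ and strongly in $L^2\cap L^4$. Each species of the limit vanishes outside its own balls, and the limit satisfies (\ref{weak}) without the $L$ term.

The kinetic energy of this limit is at least $e_0$. Hence the second integral in (\ref{weak}) is at most $\tilde F(\nu^\eta)$, and the kinetic energy is $e_0+O(\epsilon)$. By the Dirichlet spectral gap, a subsequence converges in $H^1$, as $\epsilon\to0$, to a state with components $\sqrt{\nu'_{j\sigma}}\,\varphi_j$. It has $\tilde F(\nu')\le\tilde F(\nu^\eta)$, so $\nu'=\nu^\eta$.

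Along a diagonal subsequence, the ground state polarization $p_\alpha$ therefore tends to $p^\eta_k$ almost everywhere in $B_k$. $\square$

\medskip
The small atom numbers in Step 3 are not a restriction. The scaling $\psi\to\ell^{-1}\psi(\mathbf r/\ell)$, $U\to\ell^{-2}U(\mathbf r/\ell)$ maps ground states to ground states, preserves their polarizations, and multiplies $N_\alpha$ by $\ell$.

\medskip\noindent\textbf{Corollary.} \emph{Let $0<g_e\le g_c$ and $d=\max_\alpha|d_\alpha|$.}

\emph{(i) If $g_e>2(d+|J|)$, every ground state satisfies}
\begin{equation}
|p_\alpha(\mathbf r)|\le p_{\max}=\max\left\{|p_a^0|,\ |p_b^0|,\ \frac{2d}{g_e-2|J|}\right\}.\label{pmax}
\end{equation}

\emph{(ii) Both spin densities vanish in all ground states, for all traps and atom numbers, if and only if the couplings are spin-flip symmetric:}
$$g^{\alpha\alpha}_{\uparrow\uparrow}=g^{\alpha\alpha}_{\downarrow\downarrow},\qquad g^{ab}_{\uparrow\uparrow}=g^{ab}_{\downarrow\downarrow},\qquad g^{ab}_{\uparrow\downarrow}=g^{ab}_{\downarrow\uparrow}.$$

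\emph{(iii) The threshold in (B) is sharp. If the couplings are spin-flip symmetric and $g_e<2(|J|-\sqrt{c_ac_b})$, some ground states have nonzero spin density.}

\medskip\noindent\emph{Proof.} For (i), we have $p_{\max}<1$ and $2(d+|J|p_{\max})\le g_ep_{\max}$. By (\ref{Phi}), each $\Phi_\alpha$ maps $[-p_{\max},p_{\max}]$ into itself, so this interval contains $I_\alpha$.

For (ii), $I_a=I_b=\{0\}$ holds exactly when $p_\alpha^0=0$ and $\Phi_\alpha(0)=0$, that is, $p^0_\alpha=d_\alpha=0$ for both species. This is the stated symmetry.

For (iii), repeat Step 3 with both species in one ball, $\Lambda_\alpha=0$, and $c_am_a^2=c_bm_b^2$. The limiting polarizations minimize $Q(m,p)$. At $p=0$ the Hessian of this function has the eigenvalue $m_am_b(\sqrt{c_ac_b}+g_e/2-|J|)<0$. So $p=0$ is not a minimizer. $\square$

\medskip
The last entry in (\ref{pmax}) is the homogenizing effect of the exchange. The first two entries do not depend on $g_e$, and they cannot be removed, since $p^0_\alpha\in I_\alpha$.

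\subsection{The case with equal populations}

Now prescribe $N_{\alpha\uparrow}=N_{\alpha\downarrow}=N_\alpha/2$. The projection used above would change the populations, so we use another deformation. In terms of the total densities alone, define
$$f_\alpha=d_\alpha n_\beta-c_\alpha p^0_\alpha n_\alpha,\qquad
\mathsf M=\begin{pmatrix}c_a+\dfrac{g_en_b}{2n_a}&J\\ J&c_b+\dfrac{g_en_a}{2n_b}\end{pmatrix}.$$
Lemma 1 at $p=0$ gives $\mathsf M\ge\theta\,\mathrm{diag}(c_a,c_b)$. The kinetic energy of the spin texture is
$$T_s=\sum_\alpha\kappa_\alpha\int\left(|\nabla\psi_{\alpha\uparrow}|^2+|\nabla\psi_{\alpha\downarrow}|^2-|\nabla\sqrt{n_\alpha}|^2\right)\ge0.$$

\noindent\textbf{Theorem 2.} \emph{For $0<g_e\le g_c$, every minimizer with equal populations, in any traps, satisfies}
\begin{equation}
2T_s+\int s\cdot\mathsf Ms\ \le\ \inf_{h\in\mathbb R^2}\int\max_{|z_\alpha|\le n_\alpha}\left[2z\cdot(h-f)-z\cdot\mathsf Mz\right]\ \le\ \int f\cdot\mathsf M^{-1}f.\label{sum}
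\end{equation}

\noindent\emph{Proof.} Replace $p$ by $tp$, with $0<t<1$, at fixed $n$. This preserves the populations. The functional $\nu\mapsto\int|\nabla\sqrt\nu|^2$ is convex~\cite{liebloss}, so the kinetic energy drops by at least $(1-t)T_s$.

Put $X=p_a^2$, $Y=p_b^2$ and $\chi(\tau)=\sqrt{(1-\tau X)(1-\tau Y)}$. For $0\le\tau<1$,
$$-\chi'(\tau)=\tfrac12(Xr+Y/r),\qquad r=\sqrt{\frac{1-\tau Y}{1-\tau X}}.$$
This is at least $(X+Y)/2$, because $(r-1)(X-Y/r)\ge0$. Integrating from $t^2$ to $1$ and using (\ref{Qnp}) gives
$$Q(n,p)-Q(n,tp)\ge(1-t)f\cdot s+\tfrac12(1-t^2)\,s\cdot\mathsf Ms.$$
The total energy cannot drop. Dividing by $1-t$ and letting $t\to1$, we obtain
$$T_s+\int s\cdot\mathsf Ms\le-\int f\cdot s=\int(h-f)\cdot s$$
for every constant $h$, since $\int s_\alpha=0$. Double this inequality and subtract $\int s\cdot\mathsf Ms$. As $|s_\alpha|\le n_\alpha$, the first bound follows. For the second, take $h=0$ and maximize over all $z$. $\square$

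\medskip
At given total densities, both bounds in (\ref{sum}) are nonincreasing in $g_e$. For $g_e>2|J|$ they imply
$$\int n_an_b\,(p_a^2+p_b^2)\le\frac{2}{g_e-2|J|}\sum_\alpha\int\frac{f_\alpha^2}{c_\alpha}.$$
This is a rigorous form of the homogenization reported in Ref.~\cite{ws}. It acts where the two species overlap, and it can be tested on measured profiles without solving the GP-like equations.

\subsection{The case with large atom numbers}

Let both species feel the same harmonic trap $U$, a positive definite quadratic form, as in Ref.~\cite{ws}. Let $0<g_e<g_c$, and take the atom numbers proportional to $N\to\infty$. We study the rescaled densities of minimizers,
$$\nu^N(\mathbf r)=N^{-2/5}\nu(N^{1/5}\mathbf r).$$

Let $\hat p=(\Phi_a(p_b^0),p_b^0)$ be the polarizations of a dilute admixture of $a$ in $b$, and define
\begin{equation}
D=\Gamma_a(\hat p_a)-\frac{K(\hat p)^2}{\gamma_b}-\frac{[\partial_bK(\hat p)]^2}{c_b}.\label{D}
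\end{equation}
This is the effective coupling between the admixed atoms. The two negative terms are the attractions mediated by the density and by the spin of species $b$.

\medskip\noindent\textbf{Theorem 3.} \emph{(a) Take free populations and $N_\alpha=N\mathcal N_\alpha$ with $0<\mathcal N_a\le\mathcal N_b$. Suppose that $\max_{I_a}\Gamma_a<\gamma_b$ and $D<0$. Then $\nu^N$ converges in $L^1$ to a profile $\nu^*$, and there are $\delta>0$ and $0<t_*<\mu_b$ such that}
\begin{align*}
&n_a^*\ge\delta,\qquad p_a^*\in I_a&&\text{where }U<t_*,\\
&n_a^*=0,\qquad n_b^*=(\mu_b-U)/\gamma_b,\qquad p_b^*=p_b^0&&\text{where }t_*<U<\mu_b.
\end{align*}
\emph{Thus the density of $a$ jumps on the surface $U=t_*$. If $0\notin I_a$, so does its spin density.}

\emph{(b) Suppose that one component, labelled 4, has $G_{44}>G_{i4}$ for $i=1,2,3$. For every $g_e\in(0,g_c)$, there are prescribed populations, proportional to $N$, for which $\nu^N$ converges in $L^1$ to a profile with no continuous representative.}

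\medskip
We first identify the limit. Write $\mathbf 1=(1,1,1,1)$, and for $u\in\mathbb R^4$ define the pressure
\begin{equation}
P(u)=\max_{\nu\ge0}\,[u\cdot\nu-Q(\nu)].\label{P}
\end{equation}
Since $Q\ge c|\nu|^2$, every maximizer satisfies $|\nu|\le|u_+|/c$, where $u_+$ is the positive part of $u$. Limits of maximizers are maximizers. The function $P$ is convex and homogeneous of degree 2. Its one-sided derivative in a direction $e$ is the largest value of $e\cdot\nu$ among the maximizers (Danskin's theorem). In particular, the maximizer is unique wherever $P$ is differentiable.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\mu\in\mathbb R^4$ be such that (\ref{P}) has a unique maximizer $\nu^*(\mathbf r)$ at $u=\mu-U(\mathbf r)\mathbf 1$ for almost every $\mathbf r$. Prescribe the populations $N\int\nu^*_i$. If $\mu_{\alpha\uparrow}=\mu_{\alpha\downarrow}$ for both species, one may instead fix only the two species totals. In either case $\nu^N\to\nu^*$ in $L^1$.}

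\medskip\noindent\emph{Proof.} Put $R(\mathbf r,\nu)=Q(\nu)-u\cdot\nu+P(u)\ge0$. Under either constraint, $N^{-7/5}E$ equals
$$\text{const}+\int R(\mathbf r,\nu^N)+N^{-4/5}\sum_{\alpha\sigma}\kappa_\alpha\int\Big|\nabla\sqrt{\nu^N_{\alpha\sigma}}\Big|^2 .$$
The profile $\nu^*$ is bounded, has compact support, and has $R=0$. Mollifying and renormalizing $\sqrt{\nu_i^*}$ gives trial states with finite kinetic energy and arbitrarily small $\int R$. Hence $\int R(\mathbf r,\nu^N)\to0$ for minimizers.

For almost every $\mathbf r$, the function $R$ is continuous and coercive in $\nu$, and its only zero is $\nu^*(\mathbf r)$. So every subsequence has a further subsequence with $\nu^N\to\nu^*$ almost everywhere. The total masses are equal, and Scheff\'e's lemma gives convergence in $L^1$. $\square$

\medskip\noindent\emph{Proof of Theorem 3(a).} Here $u_{\alpha\sigma}=u_\alpha$, and we write $P(u_a,u_b)$. By Lemma 1, a maximizer has $p_\alpha\in I_\alpha$ whenever $n_\alpha>0$, and its spin densities are determined by $n_a,n_b$. Consider the concave function
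$$\mathcal D(\mu_a,\mu_b)=\mu_a\mathcal N_a+\mu_b\mathcal N_b-\int P(\mu_a-U,\mu_b-U).$$
The integral lies between two positive multiples of $(\max_\alpha\mu_\alpha)_+^{7/2}$. So $\mathcal D$ attains its maximum at some $\mu$, and $\max_\alpha\mu_\alpha>0$.

\emph{Step 1: $\mu_b>\mu_a$.} If $u_a\ge u_b$, every nonzero maximizer has $n_a>n_b$. To see this, note that $\Gamma_a(p_a)<\Gamma_b(p_b)$ by hypothesis, where we set $p_a=p_a^0$ if $n_a=0$. If $n_b>n_a$, interchanging $n_a$ and $n_b$ at fixed $p$ raises the objective by
$$(u_a-u_b)(n_b-n_a)+\tfrac12(\Gamma_b-\Gamma_a)(n_b^2-n_a^2)>0.$$
If $n_a=n_b>0$, stationarity gives $u_b-u_a=(\Gamma_b-\Gamma_a)n_a>0$. Both cases are impossible.

If $\mu_a\ge\mu_b$, the one-sided derivative of $\mathcal D$ in the direction $(-1,1)$ would therefore be
$$\mathcal N_b-\mathcal N_a+\int\min(n_a-n_b)>0,$$
with the minimum taken over maximizers. This contradicts the choice of $\mu$.

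\emph{Step 2: convergence.} For $U=t\ge\mu_b$ the only maximizer is zero. For $t<\mu_b$,
$$P=(\mu_b-t)^2\,\Pi(\rho(t)),\qquad \Pi(\rho)=P(\rho,1),\qquad \rho(t)=\frac{\mu_a-t}{\mu_b-t}.$$
The function $\rho(t)$ decreases strictly to $-\infty$. The convex function $\Pi$ is differentiable outside a countable set, and the level sets of $U$ have measure zero. So the maximizer $\nu^*$ is unique almost everywhere, and $\mathcal D$ is differentiable at $\mu$. Its stationarity gives $\int n^*_\alpha=\mathcal N_\alpha$, and Lemma 2 applies.

\emph{Step 3: the jump.} Work at $u=(\rho,1)$. The best state with $n_a=0$ has $n_b=1/\gamma_b$, $p_b=p_b^0$ and value $1/(2\gamma_b)$. A maximizer with $n_a>0$ satisfies
\begin{equation}
\rho=\Gamma_a(p_a)n_a+K(p)\,n_b.\label{stat}
\end{equation}
Maximizers are uniformly bounded for $\rho\le0$, so (\ref{stat}) fails for very negative $\rho$. Since $\Pi$ is nondecreasing and unbounded, there is a largest $\rho_*$ with $\Pi(\rho_*)=1/(2\gamma_b)$. Maximizers have $n_a=0$ for $\rho<\rho_*$ and $n_a>0$ for $\rho>\rho_*$.

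At $\rho_0=K(\hat p)/\gamma_b$, use the trial state
$$n_a=\epsilon,\qquad p_a=\hat p_a,\qquad n_b=\frac{1-\epsilon K(\hat p)}{\gamma_b},\qquad p_b=p_b^0-\frac{\epsilon\gamma_b\,\partial_bK(\hat p)}{c_b}.$$
Its value is $1/(2\gamma_b)-\frac12D\epsilon^2+O(\epsilon^3)$. Since $D<0$, it follows that $\rho_*<\rho_0$.

Suppose the right derivative $\Pi'_+(\rho_*)$ were zero. Then maximizers would have $0<n_a\to0$ as $\rho\downarrow\rho_*$, and hence $n_b\to1/\gamma_b$ and $p_b\to p_b^0$. Equation (\ref{stat}) would give
$$\rho_*\ge\min_{p_a}K(p_a,p_b^0)/\gamma_b=\rho_0,$$
a contradiction. So $\Pi'_+(\rho_*)>0$. By convexity, $n_a\ge\Pi'_+(\rho_*)$ for all $\rho>\rho_*$.

Define $t_*<\mu_b$ by $\rho(t_*)=\rho_*$. It is positive because $\mathcal N_a>0$. The assertions follow with $\delta=(\mu_b-t_*)\Pi'_+(\rho_*)$. $\square$

\medskip\noindent\emph{Proof of Theorem 3(b).} Put $m=\nu_1+\nu_2+\nu_3$ and $O_t(\nu)=(\mu-t\mathbf 1)\cdot\nu-Q(\nu)$. Dropping nonpositive terms gives
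\begin{equation}
O_t(\nu)-O_t(0,0,0,\nu_4)\le-\sum_{i\le3}(G_{i4}\nu_4-\mu_i+t)\,\nu_i+2g_em^{3/2}\nu_4^{1/2}.\label{cubic}
\end{equation}
For $t\le\mu_4$, the best state with $m=0$ has $\nu_4=(\mu_4-t)/G_{44}$. Let $k_i(t)$ be the bracket in (\ref{cubic}) at this state. It increases strictly with $t$, because $G_{i4}<G_{44}$.

Fix $t_0>0$ and a unit of density, and start with $\mu_i=t_0+G_{i4}$ for $i=1,\dots,4$. Then $k_i(t_0)=0$, and for small $\epsilon$
$$O_{t_0}(\epsilon,\epsilon,\epsilon,1)-O_{t_0}(0,0,0,1)=2g_e\epsilon^{3/2}-O(\epsilon^2)>0.$$
By continuity, there are $t_0<t_1<t_2$ and a neighbourhood of this $\mu$ in which three properties hold: $t_2<\mu_4$; $k_i(t_1)>0$; and all maximizers for $t\in[t_1,t_2]$ have $m>0$.

The convex function $P$ is differentiable almost everywhere. By Fubini's theorem, we can choose $\mu$ in this neighbourhood so that $P$ is differentiable at $\mu-t\mathbf 1$ for almost every $t$. Lemma 2 then applies.

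There is a $\delta>0$ such that every maximizer for $t\in[t_1,\mu_4]$ has $m=0$ or $m\ge\delta$. Otherwise, a sequence of maximizers with $0<m\to0$ would have a subsequence converging to a maximizer with $m=0$. The brackets in (\ref{cubic}) would tend to $k_i>0$. The right side would then be negative, contradicting maximality.

For $t$ near $\mu_4$, maximizers are small, because $\mu_4-\mu_i=k_i(\mu_4)>0$. So they have $m=0$. On the connected shell $t_1<U<\mu_4$, the function $m^*$ therefore takes values in $\{0\}\cup[\delta,\infty)$, and each alternative holds on a set of positive measure. It cannot be continuous. $\square$

\medskip
When $g_e=0$ and $G$ is positive definite, the maximizer in (\ref{P}) is the projection of $G^{-1}u$ onto the nonnegative orthant in the $G$ norm. All the limiting profiles are then continuous. For such $G$, the jumps are caused by the exchange alone.

\subsection{The Rb--Na parameters}

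Reference~\cite{ws} takes $M_a:M_b=87:23$ and the following scattering lengths, in nm:
$$(\xi_{\uparrow\uparrow},\xi_{\downarrow\downarrow},\xi_{\uparrow\downarrow})^{aa}=(8,\,6.7,\,3.7),\qquad(\xi_{\uparrow\uparrow},\xi_{\downarrow\downarrow},\xi_{\uparrow\downarrow})^{bb}=(4,\,2,\,1.7),\qquad(\xi_{\uparrow\uparrow},\xi_{\downarrow\downarrow},\xi_{\uparrow\downarrow})^{ab}=(1.2,\,0.67,\,1.9).$$
It does not list $\xi^{ab}_{\downarrow\uparrow}$, which we take equal to $\xi^{ab}_{\uparrow\downarrow}$. All numbers below are evaluations of the formulas above, not solutions of the GP-like equations.

We express intraspecies couplings as lengths by dividing by $4\pi\hbar^2/M_\alpha$, and interspecies couplings by dividing by $2\pi\hbar^2(M_a^{-1}+M_b^{-1})$. Then $g_e$ becomes the exchange scattering length $\xi_e$. In (B), (\ref{gc}) and (\ref{D}), each interspecies quantity acquires the factor $\lambda=(M_a+M_b)/(2\sqrt{M_aM_b})$, with $\lambda^2=1.5117$. In nm,
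\begin{gather*}
\gamma_a=5.467,\qquad c_a=1.825,\qquad \gamma_b=1.965,\qquad c_b=0.65,\\
C_0=1.4175,\qquad d_a=d_b=0.1325,\qquad J=-0.4825,
\end{gather*}
while $p_a^0=-13/73$ and $p_b^0=-10/13$.

Condition (A) holds. Condition (B) holds for every $\xi_e>0$, because $\lambda|J|<0.6<\sqrt{c_ac_b}$. The matrix $G$ is positive definite, because its blocks satisfy
$$\mathrm{tr}\left(G_{aa}^{-1}G_{ab}G_{bb}^{-1}G_{ba}\right)=0.635<1.$$

The collapse threshold satisfies $8.1<\xi_c<8.7$ nm. The upper bound follows from $p=0$ in (\ref{gc}). The lower bound follows from $\Gamma_\alpha\ge\gamma_\alpha$ and $2C\ge(\sqrt{1.2\times0.67}+1.9)\,q_aq_b$.

The two maps (\ref{Phi}) coincide and are increasing. The sign of $\Phi(p)-p$ is that of $(0.965-\xi_e)p-0.265$. For $\xi_e\le1.23$, iterates starting from negative values tend to $-1$. For $\xi_e>1.23$, they tend monotonically to
$$p_*=-\frac{0.265}{\xi_e-0.965}.$$
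At the four values of $\xi_e$ used in Ref.~\cite{ws}, the optimal intervals are, to three decimals:
\begin{center}
\begin{tabular}{c|c|c}
$\xi_e$ (nm)&$I_a$ (Rb)&$I_b$ (Na)\\ \hline
0.53&$[-1,\,-0.178]$&$[-1,\,-0.642]$\\
1.07&$[-1,\,-0.178]$&$[-1,\,-0.383]$\\
2.03&$[-0.613,\,-0.178]$&$[-0.769,\,-0.214]$\\
4.27&$[-0.346,\,-0.080]$&$[-0.769,\,-0.080]$
\end{tabular}
\end{center}
The upper end of either interval is at most $p_a^0$ for $\xi_e\le1.23$, and at most $\max\{p_a^0,p_*\}$ otherwise. Since $\xi_c<8.7$, every ground state with free populations has $p_\alpha<-0.034$ everywhere, in every trap and for every stable $\xi_e$. Its spin density never vanishes and never changes sign. The sign changes seen in Ref.~\cite{ws} thus require constrained populations.

Finally we check Theorem 3. On $[-1,0]$ we have $\Gamma_a\le6.7$, and $6.7/87<1.965/23$. So $\max_{I_a}\Gamma_a<\gamma_b$ in physical units. Equation (\ref{Phi}) gives $\hat p_a/\hat q_a=-1.5765/\xi_e$. For $\xi_e\ge3.5$, it follows that $-0.411<\hat p_a<0$ and $\hat q_a>0.911$. Hence $\Gamma_a(\hat p_a)<5.57$, and
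$$\partial_bK(\hat p)=0.1325-0.4825\,\hat p_a-\frac{\xi_e}2\,\frac{10}{\sqrt{69}}\,\hat q_a<-1.58.$$
Since $\lambda^2(1.58)^2/0.65>5.8$, we get $D<0$.

Theorem 3(a) therefore applies to $N_a=N_b$ throughout $3.5\ \text{nm}\le\xi_e<\xi_c$. This includes $4.27$ nm, the value at which Ref.~\cite{ws} found the strongest homogenization. With free populations and large $N$, the Rb cloud ends in a jump of both its number density and its spin density. It is surrounded by a Na shell of polarization $-10/13$, whatever the value of $\xi_e$ in this range.

Theorem 3(b) also applies, with $b\uparrow$ as component 4. Without exchange, the limiting profiles for these parameters are continuous.

\section{Summary}\label{summary}

We have determined the exact range of the local polarization in the ground states of a trapped pseudospin-$\frac12$ mixture with interspecies spin exchange. Under conditions (A) and (B), it is given by the intervals (\ref{I}), for every exchange strength up to collapse. The spin density vanishes in all traps only for spin-flip symmetric couplings, and in that case (B) is the sharp threshold. For equal populations, the integral bound (\ref{sum}) quantifies the homogenization.

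The exchange also has the opposite effect. At large atom numbers it can produce jumps in the number and spin densities well before collapse. This occurs for the Rb--Na parameters of Ref.~\cite{ws} and, with suitable prescribed populations, for any nonzero stable exchange strength.

All the results are within GP theory, and the jumps belong to the limit $N\to\infty$. Theorems 1 and 3(a) concern free populations. We have not decided whether the Rb--Na profile also jumps when the populations are held equal, nor whether each chemical potential decreases monotonically with $g_e$.

\end{document}
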